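\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{finalremark}[theorem]{Final Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Rh}{\widehat R}
\newcommand{\Dsg}{\mathrm D_{\mathrm{sg}}}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
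\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\thick}{thick}

\begin{document}

\subjclass[2020]{Primary 14F08; Secondary 13C14, 14B05}
\keywords{Singularity category, Rouquier dimension, Cohen--Macaulay modules,
log discrepancy, Veronese ring}

\title{On the dimension of the singularity category of a variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a variety over an uncountable algebraically closed field. We bound
the Rouquier dimension of its singularity category from below in terms of the
discrepancies of divisors over $X$. The bound is attained by every Veronese
cone: for $d,m\ge2$, the singularity category of the $m$-th Veronese subring in
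$d$ variables has dimension exactly $d-1-\lceil d/m\rceil$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Few Cohen--Macaulay rings have finitely many indecomposable maximal
Cohen--Macaulay (MCM) modules, and this property puts strong restrictions on the
singularity. For instance, Eisenbud and Herzog \cite{EH} showed that a standard
graded Cohen--Macaulay domain of finite representation type and dimension at
least two has regularity at most one. For the remaining rings one can still
count how many extensions are needed to build all MCM modules from a single one,
up to syzygies and direct summands. This count is made precise by the dimension,
in the sense of Rouquier \cite{Ro}, of the singularity category $\Dsg$ of
Buchweitz \cite{Bu} and Orlov \cite{Or}. It is zero for rings of finite
representation type.

Most work on this invariant gives upper bounds, usually through the Jacobian
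ideal or another annihilator (cf.\ \cite{BFK,DT2,Liu,DM}). Dao and Takahashi
\cite{DT1} found evidence that mild singularities have categories of small
dimension, and Hara \cite{Ha} studied the case of rational singularities. Less
is known in the other direction. The Krull dimension is a lower bound for the
dimension of the bounded derived category (cf.\ \cite{Ro,Mi}), but this bound
does not pass to $\Dsg$. For complete intersections of codimension $c$ there is
the lower bound $c-1$ (cf.\ \cite{BIKO}). Exact values are rare. For the $m$-th
Veronese subring in $d$ variables, the value is $0$ if $d=2$ or $(d,m)=(3,2)$
(cf.\ \cite{AR}). It is $1$ if $(d,m)$ is $(3,3)$ or $(4,2)$, where the category
is described by a Kronecker quiver (cf.\ \cite{KMV}). We know of no general
formula in the literature. We therefore consider the following questions.

\begin{problem}\label{problem}
(a) What does an upper bound on $\dim\Dsg(X)$ force on the singularities of $X$?
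Does the theorem of Eisenbud and Herzog extend to positive values of this
dimension?

(b) What is the dimension of the singularity category of a Veronese cone?
\end{problem}

We answer (a) by an inequality, and we show that its extremal cases answer (b).
Let $d=\dim X$. Let $E$ be a divisor over $X$ with centre $Z$, let $a_E$ be its
log discrepancy computed with the dualizing sheaf, and let $e_E$ be the order of
the ideal of $Z$ along $E$. In characteristic zero, Theorem \ref{main} says that
for every integer $k$ with $0\le k<\codim Z$,
\[
a_E\le k\,e_E\quad\Longrightarrow\quad \dim\Dsg(X)\ge d-1-k .
\]
No hypothesis on the singularities of $X$ is needed. In particular, suppose that
$r=\dim\Dsg(X)\le d-2$. If $X$ is a Cohen--Macaulay cone, its regularity is at
most $r+1$. If $X$ is normal and Gorenstein, its minimal log discrepancy at every
closed point is at least $d-1-r$. Theorem \ref{veronese} then gives
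\[
\dim\Dsg\bigl(K[x_1,\dots,x_d]^{(m)}\bigr)=d-1-\lceil d/m\rceil
\qquad(d,m\ge2).
\]

For the lower bound we use the $(d-1)$-parameter family of curves transversal to
$E$. The first order deformations of a very general member are invisible to any
given generator. This principle is due to Rouquier \cite{Ro} and Oppermann
\cite{Op}. The main step here is to decide how many of these deformation classes
can be multiplied before the product factors through a perfect complex, and this
is where the discrepancy enters. For the upper bound we start from a resolution
of the diagonal, as in \cite{Ro,HHL}, and shorten it modulo perfect complexes.

Section 2 collects definitions and the results that we quote. Section 3 proves
the lower bound and its consequences. Section 4 computes exact values.

\medskip
\noindent\textbf{Notation.} The field $K$ is uncountable and algebraically
closed, of any characteristic unless stated otherwise. Varieties are integral and
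separated. For a noetherian scheme $X$, the category $\Dsg(X)$ is the Verdier
quotient of $\Db(\operatorname{coh}X)$ by the perfect complexes, and
$\Dsg(A)=\Dsg(\Spec A)$. Complexes are indexed cohomologically. We omit shifts
when composing extension classes.

\section{Preliminaries}

We first recall the dimension of a triangulated category and the standard tools
for estimating it.

\begin{definition}
Let $G$ be an object of a triangulated category $\cT$. Write $\langle G\rangle_1$
for the direct summands of finite direct sums of shifts of $G$. Write
$\langle G\rangle_{j+1}$ for the direct summands of objects $M$ lying in a
triangle $M'\to M\to M''\to M'[1]$ with $M'\in\langle G\rangle_j$ and
$M''\in\langle G\rangle_1$. The \emph{dimension} $\dim\cT$ is the least $r\ge0$
such that $\cT=\langle G\rangle_{r+1}$ for some $G$, or $\infty$ if there is none.
A morphism $f$ is a \emph{$G$-ghost} if $\Hom(G[i],f)=0$ for all $i\in\ZZ$.
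\end{definition}

In forming $\langle G\rangle_j$ it is enough to take direct summands once, at the
end (cf.\ \cite[\S2.2]{BV}). So the relation $M\in\langle G\rangle_j$ can be
tested in any full triangulated subcategory containing $M$ and $G$.

\begin{lemma}[{cf.\ \cite[Lemmas 3.4 and 4.11]{Ro}}]\label{basic}
\leavevmode
\begin{itemize}
\item[(i)] Let $\cT\to\cT'$ be an exact functor such that every object of $\cT'$
is a direct summand of an object in the image. Then $\dim\cT'\le\dim\cT$.
\item[(ii)] If a composite of $j\ge1$ $G$-ghosts with source $M$ is nonzero, then
$M\notin\langle G\rangle_j$.
\end{itemize}
\end{lemma}

Part (i) applies to the restriction of $\Dsg(X)$ to an open subset or to a local
ring. The next lemma will let us use infinite direct sums in Section 4.

\begin{lemma}\label{compact}
Let $\cD$ be a compactly generated triangulated category and $\cD^c$ its
subcategory of compact objects.
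\begin{itemize}
\item[(i)] Let $S\in\cD^c$ and let $\Loc(S)$ be the localizing subcategory that it
generates. Then $\cD/\Loc(S)$ is compactly generated, the quotient functor
preserves direct sums and compact objects, and
$\cD^c/\thick(S)\to\cD/\Loc(S)$ is fully faithful.
\item[(ii)] Let $N,G\in\cD^c$. Suppose that $N$ is a direct summand of an iterated
extension of $j$ objects, each a possibly infinite direct sum of shifts of direct
summands of $G$. Then $N\in\langle G\rangle_j$.
\end{itemize}
\end{lemma}

\begin{proof}
See \cite[Theorem 2.1]{Ne} and \cite[Proposition 2.2.4]{BV}.
\end{proof}

We turn to discrepancies. For a variety $f\colon X\to\Spec K$ of dimension $d$,
put $D_X=f^!K[-d]$. This dualizing complex has no cohomology in negative degrees.
The dualizing sheaf $\omega_X=H^0(D_X)$ is torsion free and equals $\Omega^d_X$
on the smooth locus, so its sections are rational $d$-forms. We use Grothendieck
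duality for finite and for proper morphisms, and its compatibility with
restriction to open subsets (cf.\ \cite{RD}).

\begin{definition}
A \emph{divisor over $X$} is a prime divisor $E$ on a normal variety with a
birational morphism to $X$. Its \emph{centre} $Z$ is the closure of its image. If
$\zeta$ is the generic point of $Z$, we put
\[
a_E=1+\min\{\ord_E\eta:\ 0\ne\eta\in\omega_{X,\zeta}\},\qquad
e_E=\min\{\ord_Ef:\ 0\ne f\in\fm_{X,\zeta}\}.
\]
We call $E$ \emph{separable} if the field extension $K(E)/K(Z)$ is separable.
\end{definition}

Separability is automatic in characteristic zero, and also when $Z$ is a point.
If $X$ is normal and Gorenstein, $a_E$ is the usual log discrepancy. In
characteristic zero, such an $X$ is canonical if $a_E\ge1$ for all $E$, and
terminal if moreover $a_E\ge2$ whenever $\codim Z\ge2$. At a closed point $x$ of a
canonical Gorenstein variety, the minimal log discrepancy $\mld_x(X)$ and the log
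canonical threshold $\lct(\fm_x)$ are the minima of $a_E$ and of $a_E/e_E$ over
the divisors with centre $x$.

\section{A lower bound for the dimension}

We begin by producing ghosts from a family of modules. The following lemma adapts
the method of \cite{Op} to singularity categories.

\begin{lemma}\label{ghosts}
Let $A$ be a commutative noetherian $K$-algebra and $\cM$ a finitely generated
module over the polynomial ring $A[u]=A[u_1,\dots,u_n]$. Let $G\in\Dsg(A)$ and
$0\ne h\in K[u]$. Then there is $c\in K^n$ with $h(c)\ne0$ and with the following
property. Put
\[
w_i=u_i-c_i,\qquad J=(w_1,\dots,w_n),\qquad J_i=(w_1,\dots,w_i^2,\dots,w_n).
\]
For $1\le i\le n$ the sequence
\begin{equation}\label{def}
0\longrightarrow\cM/J\cM\xrightarrow{\ w_i\ }\cM/J_i\cM
\longrightarrow\cM/J\cM\longrightarrow0
\end{equation}
is exact, and its connecting morphism is a $G$-ghost in $\Dsg(A)$.
\end{lemma}

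\begin{proof}
Choose a resolution $\mathcal F\to\cM$ by finite free $A[u]$-modules, with
syzygies $\cZ_0=\cM,\cZ_1,\cZ_2,\dots$. Represent $G$ by a bounded above complex
$P$ of finite free $A$-modules, and put $C_l=\Hom_A(P,\cZ_l)$. The $\cZ_l$ and the
$H^b(C_l)$ form a countable set of finitely generated $A[u]$-modules.

A prime ideal contains $u_1-c_1$ for at most one $c_1\in K$. Since $K$ is
uncountable, we can choose $c_1$ so that $w_1$ lies in no associated prime of
these modules and $h(c_1,u_2,\dots,u_n)\ne0$. We reduce the modules modulo $w_1$,
choose $c_2$ in the same way, and continue. At the end $h(c)\ne0$, and
$w_1,\dots,w_n$ is a weakly regular sequence on every $\cZ_l$ and every
$H^b(C_l)$.

In particular $\Tor_{>0}^{K[u]}(\cM,K[u]/I)=0$ for $I=J$, and hence for $I=J_i$.
So \eqref{def} is exact. Moreover, $\mathcal F/I\mathcal F$ is a resolution of
$\cM/I\cM$ by finite free $A$-modules, with syzygies $\cZ_l/I\cZ_l$. We obtain
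morphisms
\[
\rho_l\colon\cM/I\cM\longrightarrow(\cZ_l/I\cZ_l)[l]
\]
in $\Db(A)$. They are invertible in $\Dsg(A)$ and compatible with the passage
from $J_i$ to $J$.

The terms of $C_l$ are finite sums of copies of $\cZ_l$. Reducing modulo
$w_1,\dots,w_n$ one at a time, we get $H^b(C_l/JC_l)=H^b(C_l)/JH^b(C_l)$. So
$H^b(C_l)\to H^b(C_l/JC_l)$ is onto. It factors through $H^b(C_l/J_iC_l)$, and
therefore
\begin{equation}\label{onto}
\Ext^b_A(G,\cZ_l/J_i\cZ_l)\longrightarrow\Ext^b_A(G,\cZ_l/J\cZ_l)
\quad\text{is onto for all }b,l.
\end{equation}

Now let $M=\cM/J\cM$ and let $f\colon G\to M[b]$ be a morphism in $\Dsg(A)$. Write
$f=s^{-1}f'$, where $s\colon M[b]\to M'$ has perfect cone. For $l\gg0$ there is no
nonzero morphism from the fibre of $s$ to $(\cZ_l/J\cZ_l)[l+b]$, so $\rho_l$
factors through $s$. Hence $\rho_lf$ comes from a morphism in $\Db(A)$. By
\eqref{onto}, $f$ lifts to $(\cM/J_i\cM)[b]$ in $\Dsg(A)$. So the connecting
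morphism of \eqref{def} kills $f$.
\end{proof}

We now construct the family. Let $X=\Spec A$ be an affine variety of dimension
$d=n+1$. Let $E$ be a separable divisor over $X$, with valuation ring
$\cO_E\subset K(X)$. Let $Z$ be its centre, $I_Z\subset A$ the ideal of $Z$, and
$q=\dim Z$. Write $a=a_E$ and $e=e_E$, and fix $\eta\in\Gamma(X,\omega_X)$ with
$\ord_E\eta=a-1$.

Choose $u_1,\dots,u_q\in A$ giving a separating transcendence basis of $K(Z)/K$.
Choose $u_{q+1},\dots,u_n\in\cO_E$ giving a separating transcendence basis of
$K(E)/K(Z)$. Let $B$ be the normalization of the subring of $K(X)$ generated by
$A$ and the $u_i$, and let $\pi\colon Y=\Spec B\to X$ be the projection. Then $B$
is a finite module over the polynomial ring $A[u]$, and $B\subset\cO_E$. The
centre of $\cO_E$ on $Y$ has dimension $n$, so we may regard $E$ as a prime
divisor on $Y$. Choose $t\in B$ with $\ord_Et=1$, and choose $0\ne g\in I_Z$ such
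that $A_g=B_g$ and this ring is smooth. Put
$\sigma=dt\wedge du_1\wedge\dots\wedge du_n$.

There is a dense open subset $E^\circ\subset E$ such that the following holds at
each closed point $p\in E^\circ$, with $w_i=u_i-u_i(p)$ and $x=\pi(p)$:
\begin{itemize}
\item[(a)] $Y$ is smooth at $p$ with parameters $t,w_1,\dots,w_n$, and $t$ defines
$E$ at $p$;
\item[(b)] $Z$ is smooth at $x$ with parameters $w_1,\dots,w_q$;
\item[(c)] up to units of $\cO_{Y,p}$, the function $g$ is a positive power of $t$
and $\eta$ is $t^{a-1}\sigma$.
\end{itemize}
Fix such a point and put $\Rh=\widehat\cO_{X,x}$. The rings $L=B/JB$ and $B/J_iB$
are finite over $A$. After tensoring with $\Rh$ they become products of complete
local rings, whose factors at $p$ are
\[
V=K[[t]]\qquad\text{and}\qquad V[w_i]/(w_i^2).
\]
Let $\xi_i\colon V\to V[1]$ be the class of the extension of finite
$\Rh$-modules
\[
0\longrightarrow V\xrightarrow{\ w_i\ }V[w_i]/(w_i^2)
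\longrightarrow V\longrightarrow0.
\]

\begin{proposition}\label{key}
Let $k$ be an integer with $0\le k\le n-q$ and $a\le ke$. Then the composite
$\xi_{n-k}\cdots\xi_1\colon V\to V[n-k]$ is nonzero in $\Dsg(\Rh)$.
\end{proposition}

\begin{proof}
(1) We first show that $\xi_i$ is divisible by $t^e$ when $i>q$. Consider the
homomorphism $\Rh\to\widehat\cO_{Y,p}=K[[t,w_1,\dots,w_n]]$. It sends $I_Z\Rh$
into $(t^e)$, and (b) gives $\Rh=K[[w_1,\dots,w_q]]+I_Z\Rh$. So for $i>q$ the
formula
\[
\delta_i(f)=t^{-e}\,\frac{\partial f}{\partial w_i}\Big|_{w=0}
\]
defines a derivation $\delta_i\colon\Rh\to V$. Let $f\in\Rh$ act on
$V[\varepsilon]/(\varepsilon^2)$ as $f|_{w=0}+\varepsilon\delta_i(f)$. This is a
self-extension of the $\Rh$-module $V$; call its class $\theta_i$. The
substitution $\varepsilon\mapsto t^ew_i$ is an $\Rh$-linear map to
$V[w_i]/(w_i^2)$. It is multiplication by $t^e$ on the submodule $V$ and the
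identity on the quotient $V$. Hence
\begin{equation}\label{divide}
t^e\circ\theta_i=\xi_i\qquad(i>q).
\end{equation}
Since $n-k\ge q$, we can form
\[
\varphi=\theta_n\cdots\theta_{n-k+1}\,\xi_{n-k}\cdots\xi_1\colon
V\longrightarrow V[n].
\]
It suffices to prove that $\varphi\ne0$ in $\Dsg(\Rh)$.

(2) We compute $\varphi$ at the generic point of the curve. The $w_i$ lie in
$B_g=A_g$, and $\Rh_g/J\Rh_g=(L\otimes_A\Rh)_g$. By (c), this ring has the field
$F=V_g=K((t))$ as a direct factor. Let $T$ be the localization of $\Rh$ at the
corresponding prime. Then $T/JT=F=V\otimes_{\Rh}T$. The ring $T$ is flat over
$\cO_{Y,p}$, so $w_1,\dots,w_n$ is a regular sequence in $T$. Thus $T$ is a
regular local ring with parameters $w_1,\dots,w_n$.

Let $\kappa\in\Ext_T^n(F,T)$ be the generator given by the Koszul complex on these
parameters. The localizations of the $\xi_i$ form the basis of $\Ext^1_T(F,F)$
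dual to the $w_i$. So $\xi=\xi_n\cdots\xi_1$ is a basis of $\Ext^n_T(F,F)$, and up
to sign it is the image of $\kappa$. By \eqref{divide},
\begin{equation}\label{generic}
\varphi\otimes T=t^{-ke}\,\xi .
\end{equation}

(3) Put $D=D_X\otimes_A\Rh$. Then $D\otimes T$ is the free $T$-module with basis
$\sigma$. Since $V$ is Cohen--Macaulay of dimension one, $\RHom_{\Rh}(V,D)$ is
concentrated in degree $n$. We claim that
\begin{equation}\label{lattice}
\text{the image of }\ \Ext^n_{\Rh}(V,D)\to\Ext^n_T(F,T\sigma)
\ \text{ is }\ V\cdot\kappa\sigma .
\end{equation}
Indeed, $\Spec L$ is finite over both $X$ and $Y$. Duality for these two morphisms
gives an isomorphism of $L$-modules
\[
\Ext^n_A(L,D_X)\cong\Ext^n_B(L,D_Y),
\]
which becomes the identity after inverting $g$. By (a), the stalk at $p$ of the
right hand side is free of rank one over $L_p$, generated by the Koszul class of
$w_1,\dots,w_n$ times $\sigma$. Tensoring with $\Rh$ and taking the factor at $p$
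proves the claim.

(4) Suppose that $\varphi=0$ in $\Dsg(\Rh)$. Then $\varphi=\beta\alpha$ in
$\Db(\Rh)$, with $\alpha\colon V\to P$, $\beta\colon P\to V[n]$ and $P$ perfect.
View $\eta$ as a morphism $\Rh\to D$. Because $P$ is perfect,
\[
(\eta\otimes1_P)\,\alpha\ \in\ \Hom(V,D\otimes^{\mathbf L}P)
=H^0\bigl(\RHom(V,D)\otimes^{\mathbf L}P\bigr).
\]
Applying $\beta$ to the second factor, we obtain an element
\[
z\in H^n\bigl(\RHom(V,D)\otimes^{\mathbf L}V\bigr)
=\Ext^n_{\Rh}(V,D)\otimes_{\Rh}V
\]
whose image in $\Hom(V,D\otimes^{\mathbf L}V[n])$ is $(\eta\otimes1_V)\,\varphi$.

After tensoring with $T$, this last group becomes the one-dimensional $F$-vector
space with basis $\sigma\otimes\xi$. By \eqref{lattice}, the image of $z$ lies in
$V\cdot(\sigma\otimes\xi)$. By (c) and \eqref{generic}, it equals
$t^{a-1-ke}\,\sigma\otimes\xi$ up to a unit of $V$. Hence $a-1-ke\ge0$, contrary
to the hypothesis.
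\end{proof}

Together, the last two results give the main theorem.

\begin{theorem}\label{main}
Let $X$ be a variety of dimension $d$ and $E$ a separable divisor over $X$ with
centre $Z$. Let $k$ be an integer such that $0\le k<\codim Z$ and
$a_E\le k\,e_E$. Then
\[
\dim\Dsg(X)\ge d-1-k .
\]
If $Z$ is a closed point $x$, the same bound holds for $\Dsg(\cO_{X,x})$ and for
$\Dsg(\widehat\cO_{X,x})$.
\end{theorem}

\begin{proof}
By Lemma \ref{basic}(i) we may assume that $X=\Spec A$, and we use the notation
above. We may also assume that $j=n-k$ is positive. Let $A'=A$; if $Z=\{x\}$, we
also allow $A'=\cO_{X,x}$ or its completion. Let $G\in\Dsg(A')$.

The morphism $u\colon E^\circ\to\mathbb A^n$ is dominant, so its image contains a
nonempty open set $\{h\ne0\}$. Apply Lemma \ref{ghosts} to $A'$, $G$, $h$ and
$\cM=B\otimes_AA'$. We get a point $c=u(p)$, with $p\in E^\circ$, and $G$-ghosts
$\gamma_1,\dots,\gamma_n\colon M\to M[1]$, where $M=L\otimes_AA'$.

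Flat base change gives an exact functor $\Dsg(A')\to\Dsg(\Rh)$. The sequences
\eqref{def} decompose over $\Rh$ according to the points of $\Spec L$ above
$\pi(p)$. So the image of $\gamma_j\cdots\gamma_1$ has $\xi_j\cdots\xi_1$ as a
direct summand, and it is nonzero by Proposition \ref{key}. By Lemma
\ref{basic}(ii), $M\notin\langle G\rangle_j$. As $G$ was arbitrary,
$\dim\Dsg(A')\ge j$.
\end{proof}

The next three corollaries answer Problem \ref{problem}(a). The first extends the
regularity bound of Eisenbud and Herzog.

\begin{corollary}\label{regularity}
Let $R$ be a standard graded Cohen--Macaulay domain of dimension $d\ge2$ over $K$.
Then
\[
\dim\Dsg(R)\ge\min\{\reg R,\,d\}-1 .
\]
The same holds for the localization and the completion of $R$ at the vertex.
\end{corollary}

\begin{proof}
We may assume that $\reg R\ge1$. Let $E$ be the divisor given by the order of
vanishing at the vertex, so that $e_E=1$. For $0\ne t\in R_1$, a homogeneous
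rational $d$-form of degree $b$ is $t^{b-1}dt\wedge\tau$, with $\tau$ a rational
form on $\operatorname{Proj}R$. So $a_E$ is the initial degree of $\omega_R$,
which is $d-\reg R$. Apply Theorem \ref{main} with $k=\max\{d-\reg R,\,0\}$.
\end{proof}

\begin{corollary}\label{mmp}
Assume that $\operatorname{char}K=0$. Let $X$ be a normal Gorenstein variety of
dimension $d$ with $r=\dim\Dsg(X)\le d-2$. Then $X$ is canonical, and at every
closed point $x$,
\[
\lct(\fm_x)>d-2-r\qquad\text{and}\qquad\mld_x(X)\ge d-1-r .
\]
If $r\le d-3$, then $X$ is terminal.
\end{corollary}

\begin{proof}
Theorem \ref{main} with $k=0$ shows that $a_E\ge1$ for all $E$. With $k=d-2-r$ it
shows that $a_E>(d-2-r)e_E$ for all $E$ with centre $x$. This gives both
inequalities, since $a_E$ is an integer. If $r\le d-3$, the case $k=1$ gives
$a_E>e_E\ge1$ whenever the centre has codimension at least two.
\end{proof}

The third corollary is a Brian\c con--Skoda theorem for the maximal ideal, with
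the usual exponent $d$ replaced by $r+2$. The \v Cech argument follows Lipman and
Teissier \cite{LT}, and the passage to multiplicities follows Huneke and Watanabe
\cite{HW}.

\begin{corollary}\label{skoda}
Let $(R,\fm)$ be the local ring of a normal Cohen--Macaulay variety of dimension
$d$ at a closed point, with embedding codimension $c$. Suppose that $\Dsg(R)$ or
$\Dsg(\Rh)$ has dimension $r\le d-2$. Then every minimal reduction $Q$ of $\fm$
contains the integral closure of $\fm^{r+2}$. The multiplicity of $R$ is at most
$\binom{c+r+1}{c}$.
\end{corollary}

\begin{proof}
Write $Q=(y_1,\dots,y_d)$. Let $\pi\colon Y\to\Spec R$ be the normalized blow-up
of $Q$. It is an isomorphism over the punctured spectrum $U$, and
$Q\cO_Y=\fm\cO_Y$. Let $z$ be integral over $\fm^{r+2}$ and let
$\eta\in\omega_R$. For each exceptional divisor $E$ of $Y$, Theorem \ref{main}
gives $\ord_E\eta\ge a_E-1\ge(d-2-r)e_E$. Hence $\ord_E(z\eta)\ge d\,e_E$, and
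$z\eta$ is a section of the reflexive sheaf $Q^d\omega_Y$.

It follows that $z\eta/(y_1\cdots y_d)$ is a section of $\omega_Y$ on the
intersection of the $d$ standard charts of $Y$. It defines a class in
$H^{d-1}(Y,\omega_Y)$ whose restriction to $U$ is
\[
\Bigl[\frac{z\eta}{y_1\cdots y_d}\Bigr]\in H^{d-1}(U,\omega_R)=H^d_\fm(\omega_R).
\]
Since $R$ is Cohen--Macaulay, there is a trace map
$\mathbf R\pi_*\omega_Y\to\omega_R$, and it is the identity on $U$. So the
restriction factors through $H^{d-1}(\Spec R,\omega_R)=0$, and the displayed class
vanishes. As $y_1,\dots,y_d$ is regular on $\omega_R$, this means that
$z\eta\in Q\omega_R$. The $R/Q$-module $\omega_R/Q\omega_R$ is faithful, so
$z\in Q$.

Finally, the multiplicity of $R$ is the length of $R/Q$. The maximal ideal of
$R/Q$ has $c$ generators and its $(r+2)$-nd power is zero.
\end{proof}

\section{The dimension for a Veronese cone}

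Fix $d,m\ge2$. We grade $S=K[x_1,\dots,x_d]$ by $\ZZ/m$, with all variables of
degree one. Then $R=S_0$ is the $m$-th Veronese subring. Put
\[
s=d-\lceil d/m\rceil=d-1-\lfloor(d-1)/m\rfloor .
\]
Among any $d-1$ consecutive integers, at most $s$ are not divisible by $m$.

\begin{proposition}\label{upper}
Regard $S$ as an $R$-module. Then $\Dsg(R)=\langle S\rangle_s$.
\end{proposition}

\begin{proof}
Let $\cD$ be the unbounded derived category of $\ZZ/m$-graded $S$-modules. It is
compactly generated by $G=\bigoplus_{i\in\ZZ/m}S(i)$, and its compact objects are
the bounded complexes of finitely generated modules. Put $\cQ=\cD/\Loc(S)$, where
$S$ is the free module generated in degree zero.

(1) Every object of $\Dsg(R)$ is a shift of a second syzygy
$M=\ker(R^b\to R^{b'})$. The same matrix defines a graded $S$-module
$N=\ker(S^b\to S^{b'})$. It has $N_0=M$ and projective dimension at most $d-2$.
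Choose a free resolution $P\to M$ over $R$, and let $W$ be the cone of
$S\otimes_RP\to N$. The complex $W$ lies in cohomological degrees $\le0$, and its
graded piece $W_0$ is acyclic. The morphism $N\to W$ is invertible in $\cQ$.

(2) Let $U$ be the vector space spanned by the variables. The Koszul resolution of
the diagonal gives a quasi-isomorphism
\[
C=\operatorname{Tot}\bigl(S\otimes_K\textstyle\bigwedge^\bullet U\otimes_KW\bigr)
\longrightarrow W .
\]
Apart from the differential, $C$ is the direct sum of the pieces
\[
C_{i,j}=S\otimes_K\textstyle\bigwedge^jU\otimes_KW_i\,[j],
\qquad i\in\ZZ/m,\quad0\le j\le d .
\]
The differential has three components. The first comes from $W$ and preserves
each piece. The second multiplies a variable into $S$ and maps $C_{i,j}$ to
$C_{i,j-1}$. The third multiplies a variable into $W$ and maps $C_{i,j}$ to
$C_{i+1,j-1}$.

With the first component alone, $C_{i,j}$ is isomorphic in $\cD$ to a direct sum
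of shifts of $S(-i-j)$, because $W_i$ is a complex of vector spaces. It is acyclic
if $i=0$. Hence
\begin{equation}\label{null}
C_{i,j}=0\ \text{ in }\cQ\qquad\text{if }i=0\text{ or }i+j=0\text{ in }\ZZ/m .
\end{equation}

Let $C'\subset C$ be the subcomplex formed by the pieces with $j\le d-2$. The
quotient $C/C'$ lies in cohomological degrees $\le-(d-1)$, so
$\Hom_{\cD}(N,C/C')=0$. Thus $N\to W\cong C$ factors through $C'$, and $N$ is a
direct summand of $C'$ in $\cQ$.

(3) Let $\nu(i,j)$ be the number of nonzero terms in the list
$i,i+1,\dots,i+j$ of elements of $\ZZ/m$. The second component of the differential
deletes the last term of this list, and the third deletes the first term. So the
pieces of $C'$ with $\nu\le l$ form a subcomplex $F_l$. By the choice of $s$ we
have $F_s=C'$, and \eqref{null} gives $F_0=0$ in $\cQ$.

In $F_l/F_{l-1}$, consider the pieces with $i\ne0$ and $i+j\ne0$. On these pieces
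the second and third components of the differential vanish, since they lower
$\nu$. So they form a subcomplex which is isomorphic in $\cD$ to a direct sum of
shifts of summands of $G$. The quotient by this subcomplex, filtered by $j$, is an
iterated extension of pieces as in \eqref{null}, so it vanishes in $\cQ$.

Therefore, in $\cQ$, the object $C'$ is an iterated extension of $s$ direct sums
of shifts of summands of $G$. By Lemma \ref{compact}, $N\in\langle G\rangle_s$ in
$\cQ$, and hence also in $\cD^c/\thick(S)$. Taking the graded piece of degree zero
defines an exact functor $\cD^c/\thick(S)\to\Dsg(R)$. It sends $N$ to $M$ and $G$
to the $R$-module $S$. So $M\in\langle S\rangle_s$.
\end{proof}

This upper bound meets the lower bound of Section 3 and answers Problem
\ref{problem}(b).

\begin{theorem}\label{veronese}
Let $d,m\ge2$, and let $R$ be the $m$-th Veronese subring of $K[x_1,\dots,x_d]$.
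Let $R_\fm$ and $\Rh$ be its localization and its completion at the vertex. Then
\[
\dim\Dsg(R)=\dim\Dsg(R_\fm)=\dim\Dsg(\Rh)=d-1-\lceil d/m\rceil .
\]
\end{theorem}

\begin{proof}
With its standard grading, $R$ is a Cohen--Macaulay domain whose canonical module
$\bigoplus_lH^0(\PP^{d-1},\cO(lm-d))$ has initial degree $\lceil d/m\rceil$. So
$\reg R=s<d$, and Corollary \ref{regularity} gives the lower bound $s-1$ in all
three cases. Proposition \ref{upper} and Lemma \ref{basic}(i) give the upper bound
for $R$ and $R_\fm$.

Every object of $\Dsg(\Rh)$ is a shift of an MCM module $M$. Since the singularity
is isolated, the stable endomorphism ring of $M$ has finite length. So some system
of parameters $y$ acts as zero on $M$ in $\Dsg(\Rh)$. Then $M$ is a direct
summand, in $\Dsg(\Rh)$, of the Koszul complex of $y$ on $M$, which is
quasi-isomorphic to $M/yM$. This module has finite length, so it comes from $R$.
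Thus Lemma \ref{basic}(i) also applies to $\Dsg(R)\to\Dsg(\Rh)$.
\end{proof}

If $m$ divides $d$, the ring $R$ is Gorenstein, and the exceptional divisor of the
blow-up of the vertex has log discrepancy $d/m$. So the bound on the minimal log
discrepancy in Corollary \ref{mmp} is sharp for every value of $r$. The lower
bound also determines the dimension for a second class of quotients.

\begin{corollary}
Assume that $\operatorname{char}K=0$, and let $\Gamma\subset SL_d(K)$ be a finite
group. If $X=\mathbb A^d/\Gamma$ is not terminal, then $\dim\Dsg(X)=d-2$.
\end{corollary}

\begin{proof}
The variety $X$ is normal and Gorenstein, so Corollary \ref{mmp} gives
$\dim\Dsg(X)\ge d-2$. As in step (1) of Proposition \ref{upper}, a second syzygy
over $S^\Gamma$ is the module of invariants of a $\Gamma$-equivariant $S$-module
of projective dimension at most $d-2$. Taking invariants of an equivariant
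projective resolution shows that $\Dsg(X)=\langle S\rangle_{d-1}$.
\end{proof}

\begin{finalremark}
In Corollary \ref{regularity} the functions $u_i$ may be taken homogeneous of
degree zero. The module $L$ is then graded, so the same lower bound holds for the
graded singularity category. Let $X\subset\PP^N$ be smooth and arithmetically
Gorenstein, with $\omega_X=\cO_X(-i)$ and $1\le i\le\dim X$. By Orlov's theorem
\cite{Or}, the graded singularity category of its cone is equivalent to the
orthogonal of $\cO_X,\dots,\cO_X(i-1)$ in $\Db(X)$. This orthogonal therefore has
dimension at least $\dim X-i$.

We do not claim that Theorem \ref{main} is an equality beyond the cases treated in
this section. The uncountability of $K$ is used only in Lemma \ref{ghosts}, and we
have not proved the lower bounds over countable fields.
\end{finalremark}

\end{document}
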